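\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Proj}{\operatorname{Proj}}

\title{Rational images of complete intersections of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a very general complete intersection of general type, of dimension at least three and of arbitrary multidegree. We prove that every dominant rational map from $X$ to a positive-dimensional variety with a good minimal model is birational. Combined with the good minimal model theorem, this shows that every proper subfield of $\bC(X)$ containing $\bC$ is the function field of a rationally connected variety. The proof uses Hodge theory on cyclic covers, degenerations, and the action of the special linear group on the space of equations.
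\end{abstract}
\maketitle

Let $X$ be a smooth projective variety of dimension $n$. The subfields of $\bC(X)$ containing $\bC$ correspond to the dominant rational maps $f:X\dashrightarrow Z$, up to birational equivalence of $Z$. Some of them are always present, because $X$ dominates $\bP^n$ and hence every unirational variety of dimension at most $n$. Guerra and Pirola \cite{gp,gp2} began the study of the other maps when $X$ is a very general hypersurface of general type. They showed by Lefschetz theory that $p_g(Z)=0$ unless $f$ is birational. For surfaces the full answer is due to Lee and Pirola.

\begin{theorem}\label{LP} \emph{(=Theorem 1.1 in \cite{lp})}
A surface dominated by a very general surface $X\subset\bP^3$ of degree at least $5$ is rational or birational to $X$.
\end{theorem}

Their proof depends on the classification of surfaces with $p_g=q=0$ and on a bound for their number of moduli. See \cite{ccr} for complete intersection surfaces in $\bP^4$. In higher dimension, Lee, Luo and Zhang \cite{llz} considered non-birational \emph{morphisms} from a very general hypersurface onto a normal variety $Z$. They proved that $K_Z$ or $-K_Z$ is ample, and that $Z$ is Fano when the degree of the morphism is large. They left open the case of rational maps.

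\medskip

We settle the problem for rational maps in every dimension $n\ge3$, for all complete intersections of general type.

\begin{theorem} \emph{(=Theorem~\ref{main})}
Let $X\subset\bP^N$ be a very general complete intersection of general type, of dimension $n\geq3$. Let $Z$ be a smooth projective variety of positive dimension which has a good minimal model. Then every dominant rational map $X\dashrightarrow Z$ is birational.
\end{theorem}

The hypothesis on $Z$ holds if $Z$ is of general type \cite{bchm}, and it is classical for non-uniruled varieties of dimension at most three. For all non-uniruled varieties it is given by the good minimal model theorem of the recent preprints \cite{oa,hjl}. We use these preprints only to deduce the next statement for $n\ge4$.

\begin{theorem} \emph{(=Theorem~\ref{rc})}
Let $X$ be as above and let $f:X\dashrightarrow Z$ be a dominant rational map to a smooth projective variety. Then $f$ is birational or $Z$ is rationally connected.
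\end{theorem}

In particular this holds for very general hypersurfaces of degree $d\ge n+3$ in $\bP^{n+1}$. One cannot ask $Z$ to be rational, since there are irrational unirational threefolds. Our method says nothing about the Calabi--Yau case.

\medskip

We outline the argument. A map from the very general $X$ spreads out to a family over a finite cover $B'$ of the space $B$ of equations. We have no control on the degree or on the branch locus of this cover. The $l$-canonical forms of the targets define a vector bundle $V_l$ on a large open subset of $B'$. The main technical result, Theorem~\ref{class}, is that $c_1(V_l)$ is always pulled back from $B$. The reason is an estimate, coming from the Hodge--Riemann relations, which allows one to differentiate $V_l$ along vector fields of $B$ without creating poles on the ramification divisor.

Next we let $X$ break into two components. If the forms of the target restrict injectively to the first component, a one-parameter subgroup gives an inequality for $c_1(V_l)$. These inequalities, one for each equation, force the targets to be birationally constant, which is impossible. If the restriction is not injective, the canonical model of the target breaks too. Comparing the different smoothings of the same reducible variety, we then find $p_g(Z)>0$, and the argument of Guerra and Pirola applies.

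Section 1 contains the construction of $V_l$, the computation of its first Chern class, and the inequality. Section 2 contains the degeneration argument and the proofs of the theorems above.

\medskip

All varieties are defined over $\bC$. For singularities of pairs we follow \cite{ko}.

\section{Families of rational maps and their pluricanonical forms}

We construct the bundles $V_l$ in \ref{families} and study their variation in \ref{variation}.

\subsection{Families of rational maps}\label{families}
Fix $n\ge3$ and $d_1,\dots,d_c\geq2$. Put $N=n+c$ and assume
\[s:=d_1+\dots+d_c-N-1>0.\]
Let $S_e$ be the space of forms of degree $e$ in $x_0,\dots,x_N$. Set $B=\prod_i\bP(S_{d_i})$, and let $L_i$ be the pull-back of $\cO(1)$ from the $i$-th factor. The group $\SL=\SL_{N+1}(\bC)$ acts on $B$. A point $b=(F_1,\dots,F_c)$ defines a scheme $X_b\subset\bP^N$. For a morphism $T\to B$ we denote by $\cX_T\to T$ the induced family. Bundles on $B$ and their pull-backs are denoted by the same letter.

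Let $B_{ci}$ be the open set where $\dim X_b=n$. On it, the spaces $H^0(X_b,\omega_{X_b}^{l})$ form an $\SL$-equivariant vector bundle $E_l$. Its elements can be written
\begin{equation}\label{residue}
P\cdot\Big(\operatorname{Res}\frac{\Omega}{F_1\cdots F_c}\Big)^{l},\qquad P\in S_{ls},
\end{equation}
where $\Omega=\sum(-1)^ix_i\,dx_0\cdots\widehat{dx_i}\cdots dx_N$.

Let $B_0\subset B_{ci}$ be the invariant open set of those $b$ for which $X_b$ is locally a divisor in a smooth $(n+1)$-fold, forming with it a log canonical (lc) pair. It contains the normal crossing members. It also contains the members having only hypersurface singularities with quadratic part of rank at least two. The existence of a point where the Jacobian matrix has corank at least two is a condition of codimension at least $n+4$ on $b$. The existence of a hypersurface singularity with quadratic part of rank at most one has codimension at least $1+n(n+1)/2$. Hence
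\[\operatorname{codim}(B\setminus B_0)\ge3.\]
Let $T\to B_0$ be a morphism from a smooth variety such that the general fiber of $\cX_T$ is smooth, and let $\Sigma\subset T$ be a smooth divisor. Then $\cX_T$ is normal, and $(\cX_T,\cX_\Sigma)$ is lc by inversion of adjunction.

Until the end of \ref{reducible} we work in the following situation.

\begin{assumption}\label{ass}
\emph{We are given:
\begin{enumerate}
\item a normal projective variety $B'$ with an action of $\SL$, and a finite surjective equivariant morphism $\pi:B'\to B$;
\item the preimage $U\subset B'$ of a nonempty invariant open subset of $B$ over which $\pi$ is \'etale and $X_b$ is smooth;
\item an equivariant smooth projective family $\cZ\to U$ of connected $n$-folds $Z_b$ which have good minimal models;
\item an equivariant rational map $f:\cX_U\dashrightarrow\cZ$ over $U$ which induces a dominant map $f_b:X_b\dashrightarrow Z_b$ for every $b\in U$.
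\end{enumerate}}
\end{assumption}

We put $B'_0=\pi^{-1}(B_0)$ and call $B'_{reg}$ the smooth locus of $B'_0$. By the invariance of plurigenera \cite{siu}, the spaces
\[V_l(b)=f_b^*H^0(Z_b,\omega_{Z_b}^l)\]
form an equivariant subbundle $V_l$ of $E_l$ over $U$.

Let $\theta$ be a nonzero rational $l$-canonical form on a variety, and let $v$ be a divisorial valuation. We write $a_v(\theta)$ for $l$ plus the order of $\theta$ along the divisor defining $v$; compare the weight functions of \cite{mn}. If $\theta$ is pulled back by a generically finite map and $v$ lies over $w$ with ramification index $e$, the Hurwitz formula reads
\begin{equation}\label{hurwitz}
a_v(\theta)=e\,a_w(\theta).
\end{equation}

\begin{lemma}\label{lattice}
Let $T\to B'_0$ be a morphism from a smooth variety whose image meets $U$. Let $\cZ_T\to T$ be a projective birational model of the pull-back of $\cZ$, with canonical Gorenstein singularities. Let $\cF_l$ be the direct image of $\omega^l_{\cZ_T/T}$. Then $f^*$ embeds $\cF_l$ in $E_l$. If $\cZ_T\to T$ is equidimensional with reduced fibers, the image is saturated.
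\end{lemma}

\begin{proof}
A section of $\cF_l$ pulls back to a regular form on a resolution of $\cX_T$, hence on the normal variety $\cX_T$. This gives the embedding.

Conversely, let $\theta\neq0$ be a local section of $E_l$ which lies generically in $\cF_l$. We have to show that it has no pole along a vertical prime divisor $Q\subset\cZ_T$. By hypothesis $Q$ dominates a divisor $\Sigma\subset T$, which we may suppose smooth, and $Q$ has multiplicity one in the preimage of $\Sigma$. Multiply $\theta$ by the $l$-th power of a local generator of $\omega_T(\Sigma)$, and call $\hat\theta$ the resulting absolute form. Since $(\cX_T,\cX_\Sigma)$ is lc, we have $a_v(\hat\theta)\ge0$ for every $v$ lying over $Q$. By (\ref{hurwitz}), $\hat\theta$ has a pole of order at most $l$ along $Q$. This means that $\theta$ is regular along $Q$.
\end{proof}

\begin{lemma}\label{extension}
The bundle $V_l$ extends to a subbundle of $E_l$ over $B'_0$. Its degree on every complete curve in $B'_0$ is non-negative.
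\end{lemma}

\begin{proof}
The bundle $V_l$ defines a rational section of a Grassmann bundle of $E_l$ over $B'_0$. Let $\Gamma$ be the closure of its image. By \cite{ak} there is a generically finite surjection $T\to B'$, with $T$ smooth and projective, over which $\cZ$ has a weakly semistable model $\cZ_T$. We may assume that the preimage $T_0$ of $B'_0$ maps onto $\Gamma$. The model $\cZ_T$ has canonical Gorenstein singularities, and it is equidimensional over $T$ with reduced fibers. By Lemma~\ref{lattice}, $\cF_l|_{T_0}$ is the pull-back of the tautological subbundle.

For a weakly semistable family whose general fiber has a good minimal model, $\cF_l$ is locally free and nef \cite[Theorem 1.6 and Sections 4, 5]{fu}. On a complete curve in $T_0$ which is contracted in $B'$, it is therefore a nef subbundle of a trivial bundle. So the curve is contracted in $\Gamma$. It follows that $\Gamma\to B'_0$ is finite and birational, hence an isomorphism. The second assertion follows from the nefness of $\cF_l$.
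\end{proof}

Thus for every $b\in B'_0$ we have a graded subalgebra
\[R(b)=\bigoplus_{l\ge0}V_l(b)\subset\bigoplus_{l\ge0}H^0(X_b,\omega_{X_b}^l),\]
whose Hilbert function is given by the plurigenera of the fibers of $\cZ$.

\subsection{Variation of the pluricanonical forms}\label{variation}
Fix $l$ with $V_l\ne0$. Locally on $B'_0$ we can choose a frame of $E_l$ pulled back from $B$, and split the coordinates as $y=(y',y'')$, so that $V_l$ is the graph $y''=Ay'$ of a matrix $A$ of regular functions. A local vector field $\partial$ on $B$ lifts to a rational vector field on $B'$, which in general has poles along the ramification divisor.

The proof of the next lemma uses the cyclic covers of Viehweg \cite{vi}. We compute the Gauss--Manin connection by means of a $C^\infty$ lift, as in the curvature formulas of \cite{be}.

\begin{lemma}\label{derivative}
The matrix $\partial A$ is regular.
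\end{lemma}

\begin{proof}
Since $B'$ is normal, it suffices to work near a general point $b_0$ of a component of the ramification divisor. There are coordinates $(\tau,t_2,t_3,\dots)$ on $B'$ and $(t,t_2,t_3,\dots)$ on $B$ with $t=\tau^e$, and only $\partial=\partial/\partial t$ has to be considered. We shall prove that
\begin{equation}\label{goal}
|\partial A|^2\le C\,\big|\log|t|\big|
\end{equation}
near $b_0$. As $\partial A$ is meromorphic, this implies the lemma.

\medskip

Let $\bV$ be the total space of $V_l|_U$. Extract an $l$-th root of the tautological pluricanonical form on $\cZ\times_U\bV$ and take an equivariant resolution $\tilde\cZ$. Pull this cover back by $f$ and resolve again, obtaining $\tilde\cX$ with morphisms to $\tilde\cZ$ and to $\cX_\bV$. Over a dense open set $\bV^\circ\subset\bV$ both families are smooth and projective, with possibly disconnected fibers $\tilde Z$ and $\tilde X$. They carry a relative holomorphic $n$-form $\eta$ with $\eta^l=\theta$ at the point $(b,\theta)$.

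Take a disc $\Delta\subset\bV^\circ$ with coordinate $u$, and a $C^\infty$ vector field $\xi$ of type $(1,0)$ on $\cX_\Delta$ lifting $\partial/\partial u$. In local coordinates $(u,z_1,\dots,z_n)$ on $\cX_\Delta$ write
\[\xi=\frac{\partial}{\partial u}+\sum\xi_j\frac{\partial}{\partial z_j},\qquad \eta=g\,dz,\qquad dz=dz_1\wedge\dots\wedge dz_n.\]
The function $g$ is holomorphic on $\tilde\cX$, because $g^l$ is. So the contraction
\[\iota_\xi(du\wedge\eta)=g\,(dz_1-\xi_1du)\wedge\dots\wedge(dz_n-\xi_ndu)\]
is a $C^\infty$ form on $\tilde\cX_\Delta$ which restricts to $\eta$ on the fibers. To get the Gauss--Manin derivative $\nabla\eta$ we contract its differential with any lift of $\partial/\partial u$ and restrict to the fiber. The resulting form does not depend on the lift, so on a dense open set we may use $\xi$. We find that $\nabla\eta$ is represented by the $C^\infty$ form $\mu'+\mu''$ on $\tilde X$, where
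\begin{equation}\label{GM}
\begin{aligned}
\mu'&=\Big(\xi(g)+g\sum_j\frac{\partial\xi_j}{\partial z_j}\Big)dz,\\
\mu''&=g\sum_j dz_1\wedge\dots\wedge\bar\partial\xi_j\wedge\dots\wedge dz_n.
\end{aligned}
\end{equation}
For a vertical tangent vector $\sigma\in V_l(b)$ we can take $\xi=\partial/\partial u$, and we get $\nabla_\sigma\eta=\sigma/(l\eta^{l-1})$.

Now lift $\partial$ to a tangent vector of $\bV^\circ$ at $(b,\theta)$. Let $\alpha$ be the $(n,0)$-component of $\nabla\eta\in H^n(\tilde Z,\bC)$. The covering group acts on $\alpha$ and on $\eta$ by the same character, so $\sigma=l\alpha\eta^{l-1}$ is a rational $l$-canonical form on $Z_b$. Along a prime divisor of $Z_b$ the multivalued form $\alpha$ has order $>-1$, being square integrable, and $\eta$ has order $\ge0$. The order of $\sigma$ is an integer, so $\sigma\in V_l(b)$. Subtracting $\sigma$ from our lift, we obtain a lift for which $\nabla\eta$ has no $(n,0)$-component. Choose $\Delta$ tangent to it, with $u=t$ and with $t_2,t_3,\dots$ constant.

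By Griffiths transversality $\nabla\eta$ now has type $(n-1,1)$. It is primitive, since $\eta$ is. The Hodge--Riemann relations on $\tilde X$ give
\[i^{n^2}\int\mu'\wedge\overline{\mu'}+i^{n^2}\int\mu''\wedge\overline{\mu''}\le0.\]
Therefore
\begin{equation}\label{HR}
\int_{X_b}|\mu'|^2\le C\int_{X_b}|\bar\partial\xi|^2\,|\theta|^{2/l},
\end{equation}
where $\bar\partial\xi$ is restricted to $X_b$ and measured with any Hermitian metric, and $C$ depends only on $n$. The covers no longer appear in this inequality.

\medskip

We now choose $\xi$. Normalize the coordinate vector $y$ of $\theta$ by $|y|=1$. The constants below do not depend on $(b,\theta)$. If $X_{b_0}$ is smooth, we take a lift which is $C^\infty$ across $t=0$, and the right side of (\ref{HR}) is bounded.

Otherwise $\pi(b_0)$ is a general point of a divisor of singular members. For some $i$ this divisor dominates the product of the factors of $B$ other than the $i$-th. Hence $X_{b_0}$ is a general singular member of $|\cO(d_i)|$ on a smooth complete intersection, and it has a single node \cite[Chapter 2]{vo}. After changing $t$ by a unit, the family near the node is $z_0^2+\dots+z_n^2=t$. There we use the Euclidean metric and
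\[\xi=\frac1{2|z|^2}\sum\bar z_j\frac\partial{\partial z_j},\]
and we patch this with a lift which is $C^\infty$ across $t=0$ away from the node. We have $|\bar\partial\xi|\le C|z|^{-2}$ and $|\theta|^{2/l}\le C|z|^{-2}\,d\mathrm{vol}$. On $X_b$ we have $|z|^2\ge|t|$, and the part where $|z|\le\rho$ has volume at most $C\rho^{2n}$. Since $n\ge3$, the integral of $|z|^{-6}$ is $O(|\log|t||)$. So in both cases the right side of (\ref{HR}) is $O(|\log|t||)$.

We may arrange that $\xi=\partial/\partial t$ in a fixed chart $W\times\{\text{base}\}$ around a smooth point of $X_{b_0}$. In this chart $\theta$ is a bounded function and $\mu'=\dot\theta\,dz/(l\theta^{1-1/l})$, where the dot is the derivative along $\Delta$. Hence $\int_W|\dot\theta|^2=O(|\log|t||)$. If $e_k$ is our frame of $E_l$, then $\dot\theta=\sum\dot y_ke_k+O(1)$. The $e_k$ are linearly independent on $W$ at $b_0$, because $X_{b_0}$ is irreducible. Thus $|\dot y|^2=O(|\log|t||)$. Finally
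\[(\partial A)\,y'=\dot y''-A\dot y'.\]
Since $\bV^\circ$ is dense, (\ref{goal}) follows.
\end{proof}

\begin{theorem}\label{class}
There are rational numbers $m_1,\dots,m_c\ge0$, depending on $l$, such that
\[c_1(V_l)=\sum m_i\,c_1(L_i)\quad\text{in }H^2(B'_{reg},\bQ).\]
\end{theorem}

\begin{proof}
Each description of $V_l$ as a graph gives a local generator of $\det V_l$. The transition functions $g_{\alpha\beta}$ are polynomials in the entries of the matrices $A$ and in functions pulled back from $B$. By Lemma~\ref{derivative}, the cocycle $d\log g_{\alpha\beta}$ takes values in $\pi^*\Omega^1_B$.

Cut $B$, in its Segre embedding, by a general linear space so as to get a surface $\Pi$. Then $\Pi\subset B_0$, and $\Pi'=\pi^{-1}(\Pi)$ is a normal projective surface. On $\Pi'$ each $L_i$ is globally generated and big, so $H^1(\Pi',L_i^{-1})=0$ by Mumford's vanishing theorem \cite{mu}. The Euler sequence
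\[0\to\pi^*\Omega^1_B|_{\Pi'}\to\bigoplus_iS_{d_i}^*\otimes L_i^{-1}\to\cO_{\Pi'}^{\oplus c}\to0\]
then shows that $H^1(\Pi',\pi^*\Omega^1_B|_{\Pi'})$ is spanned by the Atiyah classes of the $L_i$. Mapping to $H^1(\Omega^1)$ of a resolution of $\Pi'$, we see that $c_1(V_l)$ is a complex linear combination of the $c_1(L_i)$ on this resolution. All these classes are rational, so the coefficients $m_i$ can be taken rational.

For a smooth variety with a quasi-finite morphism to a projective space, the restriction of $H^2$ to a general two-dimensional linear section is injective \cite[Part II, 1.2]{gm}. So the relation holds on $B'_{reg}$. The preimage of a general line in the direction of the $i$-th factor of $B$ lies in $B'_{reg}$, and Lemma~\ref{extension} gives $m_i\ge0$.
\end{proof}

We draw a consequence by a weight computation of Hilbert--Mumford type.

\begin{corollary}\label{weight}
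Let $b\in B'_0$ lie over $(F_1,\dots,F_c)$, with $F_j=x_0F'$. Assume that $X_1=X_b\cap\{x_0=0\}$ is integral and that $F'$ does not vanish identically on it. If the restriction of $V_l(b)$ to $X_1$ is injective, then
\[(N+1)\,m_j\ge\sum_id_im_i.\]
\end{corollary}

\begin{proof}
For $k$ sufficiently divisible consider the equivariant line bundle
\[\Lambda=(\det V_l)^k\otimes\bigotimes L_i^{-km_i}.\]
Take a smooth projective compactification of $B'_{reg}$ with normal crossing boundary. The kernel of the restriction on $H^2$ is spanned by the boundary divisors. By Theorem~\ref{class} we may therefore assume that $\Lambda|_{B'_{reg}}$ extends to a line bundle with $c_1=0$. So it has a flat Hermitian metric $|\cdot|_\Lambda$.

We recall that a plurisubharmonic function, defined outside a subset of codimension at least two of a normal space, is locally bounded above near that subset and extends \cite{gr}. In particular, pluriharmonic functions on $B'_{reg}$ are constant. Hence the flat metric is unique up to a scalar. It is $\SL$-invariant, because $\SL$ is a perfect group.

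Fix a Hermitian metric on $E_l$ over $B_{ci}$ and norms on the $S_{d_i}$. At a point of $B'_{reg}$ choose equations $F_i$, which are vectors in the fibers of $L_i^{-1}$, and a nonzero vector $\Theta\in\det V_l$. The number
\[\varphi=\log|\Theta|+\sum m_i\log\|F_i\|-\frac1k\log\Big|\Theta^k\otimes\bigotimes F_i^{km_i}\Big|_\Lambda\]
does not depend on these choices. Near any point of $\pi^{-1}(B_{ci})$, the function $\varphi$ is plurisubharmonic up to a bounded term, so it is bounded above. Near any point of $B'_0$ it is pluriharmonic up to a bounded term, by Lemma~\ref{extension}, so it is bounded. For $\gamma\in\SL$ we have
\begin{equation}\label{cocycle}
\varphi\circ\gamma-\varphi=\log\frac{|\gamma\Theta|}{|\Theta|}+\sum m_i\log\frac{\|\gamma F_i\|}{\|F_i\|},
\end{equation}
and the right side is continuous on $B'_0$.

Write $x'=(x_1,\dots,x_N)$, and let $\gamma_\lambda$ be the substitution $(x_0,x')\mapsto(\lambda^Nx_0,\lambda^{-1}x')$. At the given point $b$ it transforms the equations into
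\[\lambda^{-d_i}F_i(\lambda^{N+1}x_0,x')\quad(i\ne j),\qquad\lambda^{N+1-d_j}x_0F'(\lambda^{N+1}x_0,x').\]
As $\lambda\to0$, the corresponding point of $B$ tends to the point with equations $F_i(0,x')$ and $x_0F'(0,x')$. These define the union of $X_1$ and a cone over $X_1\cap\{F'=0\}$, so the limit lies in $B_{ci}$. Approximating $b$ by points of $B'_{reg}$, we conclude that the right side of (\ref{cocycle}), evaluated at $b$ and $\gamma_\lambda$, is bounded above as $\lambda\to0$.

The scalar factors in front of the equations have product $\lambda^{-s}$. In (\ref{residue}) they cancel the factor $\lambda^{-ls}$ coming from $P$. Thus the transform of (\ref{residue}) converges in $E_l$ to the element with numerator $P(0,x')$. This polynomial has the same restriction to $X_1$ as $P$. By the injectivity hypothesis, $\gamma_\lambda\Theta$ has a nonzero limit. So the right side of (\ref{cocycle}) equals
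\[\Big((N+1)m_j-\sum d_im_i\Big)\log|\lambda|+O(1),\]
and the coefficient must be non-negative.
\end{proof}

\section{Applications}

\subsection{Reducible fibers and the geometric genus of the target}\label{reducible}
We keep Assumption~\ref{ass}. Let $\kappa\ge0$ be the Kodaira dimension of the fibers of $\cZ$, and fix an index $j$.

\begin{lemma}\label{point}
There is a point $b\in B'_0$, lying over equations with $F_j=x_0F'$, such that:
\begin{enumerate}
\item the $F_i$ with $i\neq j$ define a smooth variety, on which $x_0$ and $F'$ cut smooth divisors $X_1$ and $X_2$ meeting transversally;
\item the image of $R(b)$ under restriction to $X_1$ has transcendence degree $\kappa+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $F_i$ general for $i\ne j$, and let $F_j=h_1\cdots h_{d_j}$ be a product of general linear forms. Let $b_1\in B'_0$ lie over this normal crossing member. The algebra $R(b_1)$ embeds in the product of its restrictions to the components, and its Hilbert function grows like $l^\kappa$ for divisible $l$. So one of these restrictions, say to $\{h_1=0\}$, has transcendence degree $\kappa+1$. Choose $\kappa+1$ elements of some $V_l(b_1)$ which are algebraically independent on this component, and extend them to local sections of $V_l$.

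The map $\pi$ is open. Hence there are points $b$ arbitrarily close to $b_1$ at which the $j$-th equation is $h_1F'$, with $F'$ general, and the others are unchanged. Algebraic independence on $\{h_1=0\}$ persists at such points. Finally we move $h_1$ to $x_0$ by $\SL$.
\end{proof}

\begin{theorem}\label{break}
Let $b$ be as in Lemma~\ref{point}. If the restriction of $R(b)$ to $X_1$ is not injective, then the fibers of $\cZ$ have $p_g>0$.
\end{theorem}

\begin{proof}
Set $D=X_1\cap X_2$. It is smooth and irreducible of dimension $n-1$. Choose a general $G\in S_{d_j}$ and replace $F_j$ by $x_0F'+tG$. By going-down, this line is dominated by a curve in $B'$ through $b$. After a base change we get a smooth affine pointed curve $(T,o)\to(B'_0,b)$, with $T\setminus\{o\}$ mapping to $U$, such that $t=\tau^\nu$ for a local parameter $\tau$ and such that $\cZ$ has a semistable model $\cZ_T\to T$.

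Along $D$ the variety $\cX_T$ has local equation
\begin{equation}\label{node}
h_1h_2=-\tau^\nu G,
\end{equation}
where $h_1$, $h_2$, $G$ stand for $x_0$, $F'$, $G$ divided by powers of a fixed linear form. The divisor $\{G=0\}$ is transversal to $D$, so $(\cX_T,X_b+\{G=0\})$ is toroidal along $D$. It follows that the lc centers of $(\cX_T,X_b)$ are $X_1$, $X_2$ and $D$. An lc place $v$ with center $D$ is monomial, and it is determined by the ratio $v(h_1)/v(\tau)$.

By Lemmas~\ref{lattice} and \ref{extension}, $\bigoplus V_l|_T$ is the relative canonical algebra of $\cZ_T$. By \cite[Theorem 3.3]{fu}, $\cZ_T$ has a good minimal model $\cZ^m$ over $T$. The pair $(\cZ^m,Z^m_o)$ is lc. We get a contraction
\[\phi:\cZ^m\to\cC=\Proj_T\bigoplus V_l|_T.\]
The special fiber of the normal variety $\cC$ is $C=\Proj R(b)$. The point of the proof is that \emph{$C$ does not depend on $G$}.

The kernels of the restrictions of $R(b)$ to $X_1$ and to $X_2$ are prime ideals with zero intersection. The first is nonzero by hypothesis and minimal by Lemma~\ref{point}. So $C$ is reduced and has exactly two components $C_1$ and $C_2$, of dimension $\kappa$, dominated by $X_1$ and $X_2$. As $C$ is connected, $\kappa\ge1$. Cutting $\cC$ by $\kappa-1$ general hyperplanes and applying Zariski's connectedness theorem, we see that $C_1\cap C_2$ has a component of dimension $\kappa-1$. Fix one, and let $p$ be its generic point. Then $\cO_{\cC,p}$ is a normal local ring of dimension two.

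\medskip

We claim that $C$ has a node at $p$. We use the canonical bundle formula \cite[Theorem 0.2]{am}. Write $K_{\cZ^m}+Z_o^m\sim_\bQ\phi^*L$. On a sufficiently high resolution $\rho:\cC'\to\cC$ one has
\[\rho^*L\sim_\bQ K_{\cC'}+\Delta+M,\]
where $M$ is relatively nef and $\Delta$ is the discriminant. Here $\rho_*\Delta\ge C$, the coefficients of $\Delta$ are at most $1$, and each divisor with coefficient $1$ is dominated by an lc place of $(\cZ^m,Z^m_o)$. Localize at $p$, and define $\Delta^\circ$ by $\rho_*\Delta^\circ=C$ and $K_{\cC'}+\Delta^\circ\equiv_\rho0$. The negativity lemma gives $\Delta^\circ\le\Delta$. So $(\cC,C)$ is numerically lc at $p$. By the classification of such surface pairs \cite[Theorem 2.31]{ko}, the singular point $p$ of $C$ is a node, and some exceptional divisor over $p$ has coefficient $1$ in $\Delta^\circ$, hence in $\Delta$. This proves the claim. It also gives an lc place $w$ of $(\cZ^m,Z^m_o)$ with center $p$ on $\cC$.

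Let $v$ be any extension of $w$ to $\bC(\cX_T)$. For $l$ sufficiently divisible, take a section $\theta$ of $V_l|_T$ which does not vanish at $p$, and put $\hat\theta=\theta\cdot(d\tau/\tau)^l$. Then $a_w(\hat\theta)=0$, so $a_v(\hat\theta)=0$ by (\ref{hurwitz}). But $\hat\theta$ is a regular section of $\omega_{\cX_T}(X_b)^l$, and $(\cX_T,X_b)$ is lc. Hence $v$ is an lc place and $\theta$ does not vanish on its center. So $\cX_T\dashrightarrow\cC$ is regular at the generic point of this center and maps it to $p$. Since $X_i$ dominates $C_i$, the center is $D$. We obtain a local homomorphism
\[\cO_{\cC,p}\to\cO_{\cX_T,D}.\]
The residue field $k(p)\subset\bC(D)$ consists of the ratios of restrictions to $D$ of elements of $R(b)$ of equal degree. This subfield does not depend on $G$.

\medskip

Next we show that $k(p)=\bC(D)$. Fix generators $\bar z_1,\bar z_2$ of the maximal ideal of $\cO_{C,p}$, with $\bar z_i$ vanishing on $C_i$. They have lifts $z_1,z_2\in\cO_{\cC,p}$ such that
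\[z_1z_2=u\tau^k,\qquad u\text{ a unit},\quad k\ge1.\]
Indeed, if $z_1z_2=\tau^k(\alpha z_1+\beta z_2+\gamma\tau)$, then $(z_1-\beta\tau^k)(z_2-\alpha\tau^k)$ is divisible by $\tau^{k+1}$. This process stops, because the completion of $\cO_{\cC,p}$ is a domain.

In $\cO_{\cX_T,D}$ the divisor of $z_i$ is $kX_i$, and by (\ref{node}) the divisor of $h_i$ is $\nu X_i$. Restricting the unit $z_1^\nu/h_1^k$ to $X_2$, we see that $e=k/\nu$ is the order of $\bar z_1|_{X_2}$ along $D$. So $e$ is a positive integer independent of $G$, and $z_i=\epsilon_ih_i^e$ for units $\epsilon_i$. The functions $\epsilon_1|_{X_2}=\bar z_1/h_1^e$ and $\epsilon_2|_{X_1}=\bar z_2/h_2^e$ do not depend on $G$. By (\ref{node}),
\[(-G)^e\,\epsilon_1\epsilon_2\,|_D=u|_D\in k(p).\]
Therefore $(G_1/G_2)^e|_D\in k(p)$ for all general $G_1,G_2$. Replacing $G_1$ by $G_1+\lambda G_2$ for $e+1$ general constants $\lambda$, we get $(G_1/G_2)|_D\in k(p)$. These ratios generate $\bC(D)$, as required.

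\medskip

In particular $\kappa=n$, and $\bC(\cC)=\bC(\cZ_T)$. Every extension $v$ of $w$ is an lc place with center $D$ and satisfies $v(h_1)/v(\tau)=w(z_1)/(e\,w(\tau))$. So $w$ has a unique extension $v$ to $\bC(\cX_T)$.

Take a section $\omega$ of $E_1|_T$ which does not vanish identically on $D$. Choose $u_1,\dots,u_{n-1}\in\cO_{\cC,p}$ restricting to a transcendence basis of $\bC(D)$. The relative form
\[\omega_0=du_1\wedge\dots\wedge du_{n-1}\wedge dz_1/z_1\]
generates $\omega_{\cX_T/T}$ at the generic point of $D$. Since $k(p)=\bC(D)$, after multiplying $\omega_0$ by a unit of $\cO_{\cC,p}$ we have $\omega=(1+\delta)\omega_0$ with $v(\delta)>0$. The uniqueness of $v$ gives $w(\Tr\delta)>0$, where $\Tr$ is the trace of $f$. Hence
\[\Tr\omega=(\deg f+\Tr\delta)\,\omega_0\ne0.\]
The trace of a holomorphic $n$-form is holomorphic. So the general fiber of $\cZ_T$ has $p_g>0$, and $p_g$ is constant over $U$.
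\end{proof}

We also need to know that the targets vary.

\begin{lemma}\label{positive}
For some $l$ the numbers $m_i$ of Theorem~\ref{class} are not all zero.
\end{lemma}

\begin{proof}
Suppose that they vanish for all $l$. Take a smooth projective model of $\cZ$ over a resolution $T$ of $B'$, and let $\cF_l$ be the direct image of its relative $l$-canonical sheaf. By Lemma~\ref{lattice}, $\det\cF_l$ has degree $\le0$ on the preimage of a general linear curve section of $B$. So any effective divisor in a multiple of $\det\cF_l$ is contracted in $B$, and $\kappa(T,\det\cF_l)\le0$. For a fiber space whose general fiber has a good minimal model, Kawamata \cite[Theorem 1.1]{ka} proved that $\kappa(T,\det\cF_l)$ is at least the birational variation, for some $l$. Hence the variation is zero. This means that there are an \'etale morphism $U'\to U$, a smooth projective variety $Z$ with $\kappa(Z)\geq 0$, and a rational map $\psi:\cX_{U'}\dashrightarrow Z$ which is dominant and generically finite on a general fiber $X$.

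The map $\psi$ is regular along $X$ outside a subset of codimension two of $X$. Let $J\subset X$ be the Jacobian divisor of $\psi|_X$. By the Lefschetz theorem $J\in|\cO_X(r)|$ for some $r\geq0$. Pulling back a pluricanonical form of $Z$, we see that $r\le s$. So there is a nonzero $\omega\in H^0(X,\omega_X)$ vanishing on $J$.

A tangent vector $\zeta$ of $U'$ has a unique rational lift $\xi$ along $X$ with $d\psi(\xi)=0$. By Cramer's rule the poles of $\xi$ are bounded by $J$. Thus $\xi\otimes\omega$ is a regular section of $T_{\cX_{U'}}|_X\otimes\omega_X$ lifting $\zeta\otimes\omega$. It follows that all the Kodaira--Spencer classes of the family kill $\omega$ in $H^{n-1,1}(X)$. Equivalently, $\omega$ is orthogonal to the image of
\[T_B\otimes H^{1,n-1}(X)\to H^{0,n}(X).\]
This map is surjective. Indeed, in the Jacobian ring description \cite{kn}, $H^{n-q,q}_{prim}(X)$ is a quotient of the sum of the spaces $S_{s+d_{i_1}+\dots+d_{i_q}}$, and the map is induced by multiplication by $\bigoplus S_{d_i}$. So $\omega=0$, a contradiction.
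\end{proof}

\subsection{Rational images}

\begin{theorem}\label{main}
Let $X\subset\bP^N$ be a very general complete intersection of general type, of dimension $n\geq3$. Let $Z$ be a smooth projective variety of positive dimension which has a good minimal model. Then every dominant rational map $f:X\dashrightarrow Z$ is birational.
\end{theorem}

\begin{proof}
We may assume that all $d_i\ge2$. Let $k=\dim Z$. The saturation of $f^*\omega_Z$ in $\Omega^k_X$ is a line bundle $\cO_X(r)$, and $r\ge0$ because $\kappa(Z)\ge0$. As $H^0(X,\Omega_X^k)=0$ for $0<k<n$, we have $k=n$. This part holds for every smooth $X$.

Suppose that the very general $X$ has such a map of degree at least two. Spread out the map together with a good minimal model of the target. By countability we obtain a family of these maps over a variety $T_0$ dominating $B$. The stabilizer in $\SL$ of a smooth member is finite. So we can choose a subvariety $T_1\subset T_0$ such that $\SL\times T_1\to B$ is dominant and generically finite. Translate the family by $\SL$, and let $B'$ be the normalization of $B$ in $\bC(\SL\times T_1)$. After shrinking the base of the family, we are in the situation of Assumption~\ref{ass}, with $\deg f_b\ge2$.

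We have $p_g(Z_b)=0$ by the argument of Guerra and Pirola \cite{gp}; see also \cite[Section 2.1]{lp2}. Namely, for very general $b$ the vanishing cohomology of $X_b$ is an irreducible rational Hodge structure by Lefschetz theory, and it contains $H^{n,0}(X_b)$. If $p_g(Z_b)>0$, then $f_b^*H^{n,0}(Z_b)=H^{n,0}(X_b)$. The canonical embedding of $X_b$ would then factor through $f_b$, which is impossible.

By Theorem~\ref{break}, for each $j$ the point given by Lemma~\ref{point} satisfies the hypothesis of Corollary~\ref{weight}, for every $l$. Thus $(N+1)m_j\ge\sum d_im_i$ for all $j$. Multiplying by $d_j$ and adding, we get
\[0\ge\Big(\sum_jd_j-N-1\Big)\sum_id_im_i=s\sum_id_im_i.\]
Since $s>0$ and $m_i\ge0$, all the $m_i$ vanish, for every $l$. This contradicts Lemma~\ref{positive}.
\end{proof}

For targets of general type the conclusion holds on a Zariski open set.

\begin{corollary}
For $n\ge3$ and $s>0$ there is a nonempty Zariski open subset of $B$ whose members have no non-birational dominant rational map to a positive-dimensional variety of general type. In particular, there are such complete intersections defined over $\bQ$.
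\end{corollary}

\begin{proof}
For smooth $X_b$ the target has dimension $n$, as we saw above. There is an integer $l$, depending only on $n$, such that the $l$-canonical map of every smooth $n$-fold of general type is birational \cite{hm,ta,ts}. So the maps in question are defined by subspaces of the fibers of $E_l$. Stratify the Grassmann bundles of $E_l$ so that on each stratum the degree of the map is constant and the images have a simultaneous resolution. By \cite{siu}, the condition that the image be of general type is constant on strata. Hence the set of $b$ for which a map exists is constructible. It is not dense, by Theorem~\ref{main} and \cite{bchm}.
\end{proof}

The good minimal model theorem states that a smooth projective variety with pseudo-effective canonical class has a good minimal model. It is classical up to dimension three, and it is proved in all dimensions in \cite{oa,hjl}.

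\begin{theorem}\label{rc}
Let $X\subset\bP^N$ be a very general complete intersection of general type, of dimension $n\ge3$. Let $f:X\dashrightarrow Z$ be a dominant rational map to a smooth projective variety. Then $f$ is birational or $Z$ is rationally connected.
\end{theorem}

\begin{proof}
Suppose that $Z$ is not rationally connected, and let $Z'$ be a smooth model of the base of its maximal rationally connected fibration. Then $\dim Z'>0$, and $Z'$ is not uniruled \cite{ghs}. So $K_{Z'}$ is pseudo-effective \cite{bdpp}, and $Z'$ has a good minimal model. By Theorem~\ref{main} the composition $X\dashrightarrow Z'$ is birational. Hence so is $f$.
\end{proof}

\begin{corollary}
Let $X\subset\bP^{n+1}$ be a very general hypersurface of degree $d\ne n+2$, with $n\ge1$. Then every non-birational dominant rational map from $X$ has a rationally connected target.
\end{corollary}

\begin{proof}
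If $d\le n+1$, then $X$ is Fano, hence rationally connected. Let $d\ge n+3$. For $n=1$ the Jacobian of $X$ is simple. For $n=2$ we use Theorem~\ref{LP} and $q(X)=0$. For $n\ge3$ we use Theorem~\ref{rc}.
\end{proof}

\end{document}
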